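\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Ques}{Question}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{A surface of Kodaira dimension one with a single bad prime}
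\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G25; Secondary 11G35, 14J27}
\keywords{Schemes over the integers, good reduction, Dolgachev surfaces, Halphen pencils, torsors}

\begin{abstract}
We construct a simply connected surface of Kodaira dimension one over $\Q$, with trivial Galois action on its Picard group, whose only prime of bad reduction is $307$. We also show that no finite set of primes obstructs the existence of such a surface over $\Z$, in contrast with the case of Enriques surfaces. Whether one exists over $\Z$ itself is not decided here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{Intro}

Abrashkin \cite{Ab} and Fontaine \cite{Fo} proved that a smooth projective surface over $\Z$ has no non-zero holomorphic forms of degree one or two. Schr\"oer \cite{Sch} ruled out Enriques surfaces. Bernasconi, Martin and Patakfalvi \cite{BMP} then showed that what remains is rational, or of Kodaira dimension one, or of general type. They left open whether the last two cases occur.

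\begin{Ques} \label{Q1}
Is there a smooth projective surface over $\Z$ of Kodaira dimension one?
\end{Ques}

Two methods of exclusion are available. That of Abrashkin and Fontaine concerns the Galois representation on cohomology. That of Schr\"oer starts from Minkowski's theorem, which makes the Picard group constant, and reaches a contradiction by working at the prime $2$. It is natural to try the same for Question \ref{Q1}.

\begin{Ques} \label{Q2}
Once the Picard group is known to be constant, can Kodaira dimension one be excluded by looking at $2$, or at some finite set of primes?
\end{Ques}

Throughout, $R$ denotes a subring of $\Q$.

\begin{Def} \label{DolDef}
A smooth projective $R$-scheme $X$ is a {\em split Dolgachev surface} if it has the following two properties.
\begin{enumerate}[{\rm i)}]
\item $X_\C$ is a minimal elliptic surface over $\PP^1$ with $p_g = q = 0$ and exactly two multiple fibres, of multiplicities $2$ and $3$. \vspace{2 pt}
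\item $\Gal(\ov{\Q}/\Q)$ acts trivially on $\Pic(X_{\ov{\Q}})$.
\end{enumerate}
\end{Def}

The complex surfaces in (i) were found by Dolgachev \cite{Do}. They are simply connected, with $\Pic \simeq \Z^{10}$, and $6K$ is the class of a fibre, so their Kodaira dimension is one. By (ii), the Galois representations on the cohomology of $X$ are those of the plane blown up at nine rational points.

\begin{theo} \label{Main}
There is a split Dolgachev surface over $\Z[1/307]$ whose generic fibre has no smooth projective model over $\Z_{307}$.
\end{theo}

\begin{theo} \label{Local}
For every finite set $\Sigma$ of primes, there is a split Dolgachev surface over $\Z[1/N]$ for some $N$ not divisible by any prime in $\Sigma$.
\end{theo}

Thus the answer to Question \ref{Q2} is negative. {\em We do not settle Question} \ref{Q1}. Theorem \ref{Main} misses it by one prime, and Proposition \ref{Unique} shows that no other choice of integral parameters in our construction removes that prime.

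Over a field, surfaces of this kind are obtained by adding torsors under a rational elliptic surface, as in the theory of Ogg and Shafarevich; see \cite{Do} and \cite[Ch.~V]{CD}. The difficulty over $R$ lies at the primes $2$ and $3$, which divide the multiplicities. We avoid it by taking each summand to be a Halphen surface. Such a surface is a blow-up of the plane along sections, and so is smooth at every prime. The sum is locally isomorphic to one summand or the other, provided that the two multiple fibres never meet.

In \S \ref{Halphen}, we construct Halphen surfaces of indices $2$ and $3$ over $R$, and in \S \ref{Jac} we find their Jacobians. Hypothesis {\bf H} expresses that the Jacobians agree and that the multiple fibres are disjoint. The sum is formed in \S \ref{Glue}. In \S \ref{Arith}, we solve the equations in Hypothesis {\bf H}. The example comes from the identity
$$
61^2 + 192 \, = \, 7^4 + 216 \cdot 7.
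$$
Bad reduction at $307$ is proved in \S \ref{Bad}.

\section{Three Halphen surfaces} \label{Halphen}

Consider a Weierstrass polynomial
$$
F = y^2 + a_1xy + a_3y - x^3 - a_2x^2 - a_4x - a_6
$$
over $R$, whose discriminant may vanish. Let $E$ be the cubic $F = 0$ and $O$ its flex at infinity. Blow up $\PP^2_R$ eight times, first at $O$ and then at the successive points infinitely near to $O$ on $E$. Each centre is a section, so the result $S$ is smooth and projective over $R$. Its anticanonical model is the sextic
$$
\ov{S}: \quad y^2 + a_1uxy + a_3u^3y = x^3 + a_2u^2x^2 + a_4u^4x + a_6u^6 + u^5s
$$
in $\PP(1,1,2,3)$, with coordinates $(u:s:x:y)$. The chart $u = 1$ is the $(x,y)$-plane, on which $s = F$. We identify $E$ with the anticanonical curve $s = 0$.

The line at infinity and the first seven exceptional curves give curves $\Theta_1, \dots, \Theta_8$ in $S$, each isomorphic to $\PP^1_R$. They form an $E_8$-configuration in every fibre and are contracted to $(0:1:0:0)$ in $\ov{S}$. Together with $H = -K_S$, they are a basis for the Picard group of every geometric fibre. We have $H^2 = 1$ and $H\vert_E = \cO_E(O)$.

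\begin{Not} \label{Ym}
Fix $a, A$ in $R$ and $b, c$ in $R^\times$, and put $B = 1+4a$. For $m = 1,2,3$, choose $F$, a section $T$ of $E$ and a form $G$ of degree $m$ as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
m & F & T & G \\
\hline
1 & y^2 - Axy + 9cy - x^3 + cA^3 + 27c^2 & O & u \\
2 & y^2 + xy - x^3 - ax^2 - bx & (0,0) & bx + su \\
3 & y^2 + Axy + cy - x^3 & (0,0) & c^3y - c^2su^2 + s^2u + Acxs \\
\hline
\end{array}
$$
Let $Y_m$ be the blow-up of $S$ along $T$, let $D \simeq E$ be the strict transform of $E$ and let $t = s^m/G$.
\end{Not}

Since $b$ and $c$ are units, $T$ is a smooth point of exact order $m$ on every fibre of $E$, including those in characteristic $m$. The scheme $Y_m$ is smooth and projective over $R$ and $K_{Y_m} = -D$.

\begin{prop} \label{Fibres}
The function $t$ defines a flat morphism $Y_m \to \PP^1_R$. Over each geometric point of $\Spec R$, it is a relatively minimal genus one fibration with the following properties.
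\begin{enumerate}[{\rm i)}]
\item The fibre over $t = 0$ is $mD$. \vspace{2 pt}
\item The fibres over $t \ne 0, \infty$ are integral. \vspace{2 pt}
\item The fibre over $t = \infty$ has type ${\rm II}^*$. Its components are the fibres of $\Theta_1, \dots, \Theta_8$ and of one further curve $\Theta_0$ that is flat over $R$.
\end{enumerate}
\end{prop}

\begin{proof}
The only common zero of $s$ and $G$ on $\ov{S}$ is $T$. For $m=1$, they meet transversally there. For $m = 2$ and $m = 3$ respectively, on the chart $u = 1$ we have
\begin{equation} \label{Gaffine}
G = y^2 + xy - x^3 - ax^2, \qquad G = c^2x^3 + e\,(s + cy + Acx),
\end{equation}
where $e = s - cy = y^2 + Axy - x^3$. Hence $G$ has multiplicity $m$ at $T$. The tangent line to $s = 0$ is $x = 0$ for $m = 2$ and $y = 0$ for $m = 3$. On that line, the leading form of $G$ becomes $y^2$ or $c^2x^3$, so is non-zero in every characteristic. One blow-up therefore removes the base point and the fibre over $0$ is $mD$. The canonical class $-D$ has degree zero on every component of every fibre.

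Now work over an algebraically closed field. The $\Theta_i$ lie over $t = \infty$, because $G$ vanishes at $(0:1:0:0)$ and $s$ does not. Let $C$ be any other component of a fibre over $t \ne 0$. Modulo the $\Theta_i$, the Picard group of $Y_m$ is free on $H$ and the last exceptional class $\epsilon$, and $D = H - \epsilon$. Since $C \cdot D = 0$, we have $C \equiv nD$ modulo the $\Theta_i$, with $n = C \cdot H > 0$. Both $C$ and the $\Theta_i$ are disjoint from $D$, so $\cO_D(nD)$ is trivial. But $\cO_D(D) = \cO_E(O-T)$ has order $m$. Hence $m$ divides $n$. A full fibre has $H$-degree $m$, so it contains exactly one such $C$, with multiplicity one. This proves (ii).

It also shows that the fibre over $\infty$ has nine components, eight of which form an $E_8$-configuration. Its type is therefore ${\rm II}^*$, and the multiplicity $n_i$ of $\Theta_i$ does not depend on the characteristic. Take $\Theta_0 = t^{-1}(\infty) - \sum n_i \Theta_i$. Finally, the morphism is flat because $Y_m$ and $\PP^1_R$ are regular and its fibres are curves.
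\end{proof}

Write $J = Y_1$ and let $\sigma$ be the coordinate on its base $P = \PP^1_R$. Then $J$ is the resolution of the Weierstrass fibration
\begin{equation} \label{W}
y^2 - Axy + 9cy = x^3 - cA^3 - 27c^2 + \sigma.
\end{equation}
The curves $\Theta_1, \dots, \Theta_8$ have multiplicity greater than one in the fibre over $\infty$. Hence the smooth locus $\cJ$ of $J \to P$ is also that of the Weierstrass model. In particular, $\cJ$ is a smooth commutative group scheme over $P$ with connected fibres.

\section{Their Jacobians} \label{Jac}

The invariants of \eqref{W} are
\begin{equation} \label{c4c6}
c_4 = A^4 + 216Ac, \qquad c_6 = \gamma - 864\,\sigma, \qquad \gamma = -A^6 + 540A^3c + 5832c^2.
\end{equation}
Its discriminant is $c(A^3-27c)^3 + \gamma \sigma - 432 \sigma^2$, which is not identically zero.

\begin{prop} \label{Jacobians}
The generic fibres of $Y_2$ and $Y_3$ have the following Jacobians over $\Q(t)$.
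\begin{enumerate}[{\rm i)}]
\item For $Y_2$, the curve with $c_4 = B^2 + 192b$ and $c_6 = 576bB - B^3 - 864\,t$. \vspace{2 pt}
\item For $Y_3$, the curve \eqref{W} with $\sigma = t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m = 2$ and put $v = x/s$, $w = y/s$. The two expressions for $G = s^2/t$ in Notation \ref{Ym} and \eqref{Gaffine} give
$$
s = t(1+bv), \qquad w^2 + vw - sv^3 - av^2 = 1/t.
$$
Thus the generic fibre is birational to
$$
(2w+v)^2 = 4bt\,v^4 + 4t\,v^3 + Bv^2 + 4/t.
$$
The classical invariants of this quartic are $B^2+192b$ and $1152bB - 2B^3 - 1728\,t$. They are equal to $c_4$ and $2c_6$ for the Jacobian \cite{AKM}. This proves (i).

Let $m = 3$ and put $v = x/s$, $w = e/s^2$. Since $cy = s - s^2w$, the two expressions for $G = s^3/t$ give
$$
s = t(1 + Acv - c^2w), \qquad c^2v^3 + w(2 - sw + Acv) = 1/t.
$$
Eliminate $s$ and set $\xi = tw$, $\eta = 1-\xi$, $\zeta = cv$. The generic fibre is birational to the plane cubic
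$$
\alpha \zeta^3 + \beta \xi^3 + \eta^3 + \xi\eta^2 + \mu\, \xi\eta\zeta = 0, \qquad \alpha = -t/c, \quad \beta = -c^2/t, \quad \mu = -A.
$$
For a cubic of this shape, the formula of \cite{ART} for the Jacobian reduces to
$$
y^2 + \mu xy + 9\alpha\beta\, y = x^3 + \mu^3\alpha\beta - 27\alpha^2\beta^2 - \alpha^2\beta.
$$
Here $\alpha\beta = c$ and $\alpha^2\beta = -t$, so (ii) follows.
\end{proof}

Define $d$ in $\Q$ by
\begin{equation} \label{d}
864\,d = \gamma - (576bB - B^3).
\end{equation}
The following condition is in force through the end of \S \ref{Glue}.

\medskip

\noindent {\bf Hypothesis H}: \hspace{20 pt}
\fbox{\parbox{215 pt}{\begin{center}
$B^2 + 192b = A^4 + 216Ac$ \, and \, $d \in R^\times$.
\end{center}}}

\medskip

Map $Y_2$ to $P$ by $\sigma = t+d$ and $Y_3$ to $P$ by $\sigma = t$. By Proposition \ref{Jacobians}, the generic fibre $C_m$ of $Y_m \to P$ is a torsor under the generic fibre of $\cJ$ for $m = 2,3$. We fix these torsor structures. Let $U_m$ be the complement in $P$ of the section that carries the multiple fibre of $Y_m$. Those sections are $\sigma = d$ and $\sigma = 0$. Since $d$ is a unit, we have
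\begin{equation} \label{Cover}
P = U_2 \cup U_3.
\end{equation}

\section{Gluing} \label{Glue}

The next lemma extends the uniqueness of minimal models to bases of higher dimension. The use of a polarization goes back to Matsusaka and Mumford \cite{MM}.

\begin{lem} \label{Extend}
Let $V \to P$ be a smooth morphism of finite type, with $V$ connected, and let $m, m'$ be in $\{1,2,3\}$. Put $Z = Y_m \times_P V$ and $Z' = Y_{m'} \times_P V$. Every isomorphism $\varphi$ between the generic fibres of $Z$ and $Z'$ over $V$ extends uniquely to an isomorphism $Z \to Z'$.
\end{lem}

\begin{proof}
The schemes $V$, $Z$ and $Z'$ are smooth over $R$ and so are regular. The relative canonical classes of $Z$ and $Z'$ have degree zero on all fibre components. Hence, over the local ring at each point of codimension one in $V$, both are minimal regular models of a curve of genus one. By uniqueness of such models \cite[\S 9.3]{Liu}, $\varphi$ extends to an isomorphism over an open set $V^\circ$ whose complement has codimension at least two.

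Let $L'$ be a relatively ample line bundle on $Z'$. Since $Z$ is regular and flat over $V$, the bundle $\varphi^*L'$ extends to a line bundle $L$ on $Z$. We claim that $L$ is relatively ample. Its degree on fibres is constant and positive, which suffices for the irreducible fibres. The remaining fibres lie over the divisor $V_\infty$ where $\sigma = \infty$. This divisor is smooth over $R$ and its generic points are in $V^\circ$. By Proposition \ref{Fibres}(iii), the components of the fibres over $V_\infty$ form nine flat families. The degree of $L$ on each of them is locally constant and is positive at the generic points of $V_\infty$. The claim follows.

Thus $Z$ and $Z'$ are the relative Proj of the section algebras of $L$ and $L'$. By normality of $Z$ and $Z'$, those algebras are determined by their restrictions to $V^\circ$, where $\varphi$ identifies them. Uniqueness is clear.
\end{proof}

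\begin{cor} \label{Torsor}
For $m = 2,3$, the action on $C_m$ extends to an action of $\cJ$ on $Y_m$. The smooth locus $\cT_m$ of $Y_m \to P$ over $U_m$ is a $\cJ$-torsor, locally trivial for the \'etale topology.
\end{cor}

\begin{proof}
Apply Lemma \ref{Extend}, with $V = \cJ$, to translation by the tautological point. This gives a morphism $\cJ \times_P Y_m \to Y_m$. It is an action because it is one generically.

Every fibre over $U_m$ has a component of multiplicity one. Hence $\cT_m$ acquires a section over the members $V$ of an \'etale covering of $U_m$. Such a section gives an equivariant isomorphism between the generic fibres of $J \times_P V$ and $Y_m \times_P V$. Extend it by Lemma \ref{Extend} and restrict to the smooth loci.
\end{proof}

\begin{theo} \label{Exists}
Under Hypothesis {\bf H}, there is a split Dolgachev surface $f \colon X \to P$ over $R$ with Jacobian \eqref{W}. Its double fibre lies over $\sigma = d$ and its triple fibre over $\sigma = 0$. It carries a divisor of degree $6$ on the fibres of $f$, and $\omega_{X/R}^{\otimes 6} \simeq f^*\cO(1)$.
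\end{theo}

\begin{proof}
Use Corollary \ref{Torsor} and \'etale descent to form the algebraic spaces
$$
X' = \cT_3 \times^{\cJ} Y_2 \ \text{ over } U_3, \qquad X'' = \cT_2 \times^{\cJ} Y_3 \ \text{ over } U_2.
$$
They are \'etale locally on the base isomorphic to $Y_2$ and $Y_3$, respectively. Each has as generic fibre the sum $C$ of the torsors $C_2$ and $C_3$. By Lemma \ref{Extend}, this identification extends uniquely over the members of an \'etale covering of $U_2 \cap U_3$. By uniqueness, it descends to $U_2 \cap U_3$. In view of \eqref{Cover}, we obtain an algebraic space $X$, proper over $P$ and smooth over $R$.

The smooth proper surface $X_\Q$ is projective \cite[Ch.~V]{Kn}. The closure in $X$ of an ample divisor on $X_\Q$ is a Cartier divisor. It has positive degree on the irreducible fibres of $f$. It also has positive degree on each component of a fibre over $\infty$, since these belong, \'etale locally, to the nine flat families of Proposition \ref{Fibres}(iii). Hence it is $f$-ample and $X$ is a projective $R$-scheme.

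The fibration on $X_\C$ is relatively minimal, its Jacobian is rational, and its only multiple fibres are $2D_2$ over $\sigma = d$ and $3D_3$ over $\sigma = 0$. It follows that $p_g = q = 0$ and $b_2 = 10$. If $\Phi$ is the class of a fibre, the canonical bundle formula gives
$$
K = -\Phi + D_2 + 2D_3, \qquad 6K = \Phi.
$$
So Definition \ref{DolDef}(i) holds. The relation $6K = \Phi$ extends from $X_\Q$ to $X$, because the closed fibres of $X/R$ are irreducible principal divisors.

The diagram of type ${\rm II}^*$ has no symmetries, so Galois fixes each of the nine components over $\infty$. With an ample class defined over $\Q$, they span a subgroup of rank $10$ in $\Pic(X_{\ov{\Q}}) \simeq \Z^{10}$. This proves Definition \ref{DolDef}(ii).

Finally, $C_2$ and $C_3$ have rational divisors of degrees $2$ and $3$, so they have points over extensions of $\Q(\sigma)$ of degrees dividing $2$ and $3$. Over the compositum, $C$ has a point. Hence $C$ has a rational divisor of degree $6$, and we take its closure.
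\end{proof}

\begin{Rem} \label{Count}
By the last assertion of Theorem \ref{Exists}, every fibre of $X/R$ has Kodaira dimension one. If $p$ is not invertible in $R$ and $q$ is a power of $p$, then $X$ has $q^2+10q+1$ points over $\F_q$.
\end{Rem}

\section{Some arithmetic} \label{Arith}

\begin{prop} \label{Example}
There is a split Dolgachev surface over $\Z[1/307]$.
\end{prop}

\begin{proof}
Take $a = 15$, $A = 7$ and $b = c = 1$, so that $B = 61$. Then
$$
B^2 + 192b = 3913 = A^4 + 216Ac.
$$
Also $\gamma = 73403$ and $576bB - B^3 = -191845$. The difference is $265248 = 864 \cdot 307$, so $d = 307$. Apply Theorem \ref{Exists}.
\end{proof}

As a check on Remark \ref{Count}, reduce this example modulo $2$. The triple fibre is a non-split nodal cubic with $4$ points. The double fibre is an ordinary elliptic curve with $2$ points. The fibre of type ${\rm II}^*$ has $19$ points, for a total of $25$.

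\begin{proof}[Proof of Theorem \ref{Local}]
For any triple $(a,A,c)$, define
$$
b = (A^4 + 216Ac - B^2)/192
$$
and define $d$ by \eqref{d}. The triples in $\Z_p^3$ for which $b$, $c$ and $d$ are units form an open set. For $p \ne 307$, it contains $(15,7,1)$. For $p = 307$, it contains $(0,1,1)$, where $b = 9/8$ and $d = 53/8$. By the Chinese remainder theorem, some triple of integers lies in these open sets for all $p$ in $\Sigma$. Let $N$ be the product of the primes at which $b$, $c$ or $d$ is not a unit. Then Hypothesis {\bf H} holds over $\Z[1/N]$.
\end{proof}

The solution in Proposition \ref{Example} is the only integral one.

\begin{prop} \label{Unique}
Let $a$ and $A$ be integers and let $b, c$ be in $\{\pm 1\}$. Assume that $B^2 + 192b = A^4 + 216Ac$ and that $d$ is an integer. Then $(Ac,B,b) = (7,61,1)$ and $d = 307$. In particular, Hypothesis {\bf H} never holds for $R = \Z$.
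\end{prop}

\begin{proof}
Changing the signs of both $A$ and $c$, we may assume that $c = 1$. Since $B$ is odd, so is $A$. Reduction modulo $9$ shows that $3$ does not divide $A$. Then \eqref{d} gives $B \equiv 1 \bmod 3$, and so $B \equiv 1 \bmod 12$.

Suppose that $\vert A \vert \ge 13$ and write $\vert B \vert = A^2 + k$. Then
\begin{equation} \label{k}
2kA^2 + k^2 = 216A - 192b.
\end{equation}
We have $\vert B \vert > 0.94 A^2$, so $\vert k \vert < (216 \vert A \vert + 192)/(1.94 A^2) < 10$. As $k \equiv 0$ or $-2 \bmod 12$, it follows that $k = 0$ or $k = -2$. The first case of \eqref{k} is impossible. The second gives $(A+27)^2 = 730 + 48b$, but neither $778$ nor $682$ is a square.

The remaining values of $A$ are listed below.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
A & 1 & -1 & 5 & -5 & 7 & -7 & 11 & -11 \\
\hline
A^4+216A-192 & 25 & -407 & 1513 & -647 & 3721 & 697 & 16825 & 12073 \\
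A^4+216A+192 & 409 & -23 & 1897 & -263 & 4105 & 1081 & 17209 & 12457 \\
\hline
\end{array}
$$
The only squares are $5^2$ and $61^2$, and $\pm 5 \not\equiv 1 \bmod 12$.
\end{proof}

\section{What happens at 307?} \label{Bad}

Let $X$ be the generic fibre of the surface in Proposition \ref{Example} and let $p = 307$. Its multiple fibres lie over $\sigma = 0$ and $\sigma = p$, so they collide modulo $p$. We show that no change of model repairs this. The next proposition completes the proof of Theorem \ref{Main}.

\begin{prop} \label{NoModel}
The surface $X$ has no smooth projective model over $\Z_p$.
\end{prop}

\begin{proof}
Suppose that $\mathcal X$ is such a model and let $Z$ be its geometric special fibre. We first determine the shape of $Z$.

Since $\Z_p$ is unramified and $p > 2$, the scheme $\Pic^\tau$ of $\mathcal X$ is flat \cite[\S 4]{Ray}. Its generic fibre is trivial. Hence $H^1(Z,\cO_Z) = 0$ and $\Pic(Z)$ has no torsion. We have $\chi(\cO_Z) = 1$ and $K_Z^2 = 0$, and $h^0(6K_Z) \ge 2$ by semicontinuity. A $(-1)$-curve on $Z$ would lift to characteristic zero, since its normal bundle has no $H^1$. Therefore $Z$ is minimal of Kodaira dimension one. As $p > 3$, it is an elliptic surface over $\PP^1$. It has no wild fibres because $H^1(Z,\cO_Z) = 0$; see \cite{BM}.

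Let $\Phi$ be the fibre class of $Z$ and let $m_1, \dots, m_r$ be the multiplicities of its multiple fibres. They are pairwise coprime, since a common factor would give torsion in $\Pic(Z)$. The divisor of fibre degree $6$ on $X$ meets $K_X$ in $1$, so it specializes to a divisor $M$ with $K_Z \cdot M = 1$. The integer $n = \Phi \cdot M$ is divisible by $m_1 \cdots m_r$, and the canonical bundle formula gives
$$
1 = n \Big( -1 + \sum_{i=1}^r \big(1 - \tfrac{1}{m_i}\big) \Big).
$$
Positivity requires $r \ge 2$. If $r \ge 3$, then $n \ge 30$ and the second factor is at least $29/30$, which is impossible. Hence $r = 2$ and $m_1m_2 - m_1 - m_2 = 1$, so the multiplicities are $2$ and $3$.

It follows that $6K_Z = \Phi$. Thus $h^0(6K)$ equals $2$ on both fibres of $\mathcal X$ and $\vert 6K \vert$ has no base points. It defines a morphism $\mathcal X \to \PP^1_{\Z_p}$ that restricts to the elliptic fibrations of $X$ and $Z$. The two multiple fibres of $X$ specialize to fibres divisible by $2$ and by $3$. These are distinct, because no fibre of $Z$ has multiplicity divisible by $6$. So the points $\sigma = 0$ and $\sigma = p$ give disjoint sections of $\PP^1_{\Z_p}$. Hence, for some $\kappa$ in $\Q_p^\times$, the function $\tau = \kappa \sigma/(\sigma - p)$ is a coordinate on this integral model of the line.

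Let $\nu$ be the valuation at the generic point of the special fibre of $\PP^1_{\Z_p}$. Then $\nu(\tau) = 0$ and $\nu(\tau - \kappa) \le 0$. Since $\sigma = p\tau/(\tau - \kappa)$, we find that $\nu(\sigma) > 0$. The Jacobian \eqref{W} therefore reduces at $\nu$ to the constant curve
$$
y^2 - 7xy + 9y = x^3 - 370,
$$
whose discriminant $316^3$ is prime to $p$. The generic fibre of $Z \to \PP^1$ is smooth, so this constant elliptic curve is its Jacobian. An elliptic surface and its Jacobian surface have the same $\chi(\cO)$ by \cite[\S 5.3]{CD}. Thus $\chi(\cO_Z) = 0$, a contradiction.
\end{proof}

\begin{Rem}
Proposition \ref{Unique} concerns only the Jacobians \eqref{W}, which have a fibre of type ${\rm II}^*$, with the multiple fibres placed as in \S \ref{Jac}. Other rational elliptic surfaces over $\Z$ might carry two Halphen surfaces with disjoint multiple fibres, and we have not excluded this. By Theorem \ref{Local}, a negative answer to Question \ref{Q1} would have to use good reduction at infinitely many primes for more than the constancy of the Picard group.
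\end{Rem}

\end{document}
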